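\documentclass{llncs}
\usepackage{amsmath,amssymb,times}
\usepackage{geometry}

\newtheorem{prob}{Problem}
\newcommand{\dtime}{d_{\mathrm{time}}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Moving Walkways of Arbitrary Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A {\em moving walkway} joins two points of the plane at speed $v>1$, while all other travel is at unit speed. We study the problem of placing it so that the largest travel time among $n$ given points is minimum. Cardinal, Collette, Hurtado, Langerman and Palop solved this problem for horizontal walkways. For arbitrary orientations they gave a $(1+\epsilon)$-approximation in $O(\frac{v}{\epsilon}n\log n)$ expected time, and asked for an efficient exact algorithm. We give an exact algorithm running in $O(vn\log n)$ expected time, and show that it is optimal for every fixed finite $v$: finding an optimal walkway takes $\Omega(n\log n)$ time, even if its value is not required. We then consider unbounded speeds, including $v=+\infty$. We describe a $(1+\epsilon)$-approximation running in $O(\epsilon^{-1/2}n\log n)$ expected time regardless of the speed, and an exact algorithm running in $O(n^{1+\delta}\min\{v,n\}^{2/3})$ expected time for any $\delta>0$. In particular, the exact problem is subquadratic for all speeds.
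\end{abstract}

\section{Introduction}

In a classical facility location problem, the distance is fixed and we look for a good position. When the facility is a means of transportation, the distance itself depends on the position we choose. Each customer takes the faster of several routes, so the objective function is a maximum of minima, and is usually not convex.

One of the simplest such facilities is the {\em moving walkway} of Cardinal, Collette, Hurtado, Langerman and Palop~\cite{CCHLP}. It has two endpoints $a$ and $b$, can be entered and left only there, and carries customers in both directions at speed $v\in(1,+\infty]$. Let $d$ be the Euclidean distance and let $\lambda=1/v$. The {\em riding time} from $s$ to $t$ and the {\em travel time} between $s$ and $t$ are
\begin{align*}
g(s,t,a,b)&=d(s,a)+\lambda\, d(a,b)+d(b,t),\\
\dtime(s,t,a,b)&=\min\{d(s,t),\,g(s,t,a,b),\,g(t,s,a,b)\}.
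\end{align*}

\begin{prob}\label{main}
Given a set $P$ of $n$ points in the plane and a speed $v$, find a walkway attaining
$$\OPT=\min_{a,b}\max_{s,t\in P}\dtime(s,t,a,b).$$
\end{prob}

It is shown in~\cite{CCHLP} that the best {\em horizontal} walkway can be found in $O(n\log n)$ expected time. Trying $O(v/\epsilon)$ orientations then gives a $(1+\epsilon)$-approximation for Problem~\ref{main}. For an exact solution, the authors point to an arrangement of complexity $O(n^8)$, and leave open the existence of a better method. In this work we answer that question. Our starting point is that there is no need to guess the orientation of the walkway. It is enough to guess in which direction each customer rides it, and a rough estimate of the orientation determines this exactly.\\

Section~\ref{sec:tools} collects the known results that we use.

In section~\ref{sec:bounded}, we solve Problem~\ref{main} exactly in $O(vn\log n)$ expected time, and prove an $\Omega(n\log n)$ lower bound for every fixed finite $v$. This settles the complexity of the problem for constant speed. The same method gives a $(1+\epsilon)$-approximation in $O(\epsilon^{-1/2}n\log n)$ expected time for all speeds. It also gives an exact solution in $O(n\log n)$ expected time, again for all speeds, whenever the best walkway saves a constant fraction of the diameter.

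Section~\ref{sec:unbounded} contains an exact algorithm with expected running time $O(n^{1+\delta}\min\{v,n\}^{2/3})$, which is $O(n^{5/3+\delta})$ even for $v=+\infty$. We do not know whether near-linear time is possible in that case.

\paragraph{Related works.} The closest work is~\cite{CCHLP}, and we are not aware of any later improvement of its bounds for Problem~\ref{main}. We borrow from it the use of implicit quasiconvex programs, the scheme of its diameter test, and the idea of trying evenly spaced directions.

Ahn et al.~\cite{Ahn} minimize the travel time diameter with a highway, that is, a line that can be entered anywhere. Their algorithm for arbitrary orientations takes $O(n^2\log n)$ time. D\'iaz-B\'a\~nez et al.~\cite{DKPV} locate a walkway, there called a turnpike, together with a single destination, in the $L_1$ metric. Shortcuts that minimize the diameter of a geometric network have been studied as well, for instance in~\cite{DGMS}. These results concern different models and do not apply to Problem~\ref{main}. Our use of a maximum spanning tree to color the pairs of distant points comes from the clustering algorithm of Asano et al.~\cite{ABKY}.

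\section{Optimization and searching tools}
\label{sec:tools}

As in~\cite{CCHLP}, we work in a real RAM in which algebraic problems of constant size are solved in constant time. All our algorithms are of the Las Vegas type. The notation $O^*(\cdot)$ hides a factor $n^\delta$, where $\delta>0$ is an arbitrarily small constant.

A function is {\em quasiconvex} if its lower level sets are convex. Minimizing the maximum of such functions is an LP-type problem~\cite{ABE}, and Chan's technique solves it even when the functions are given implicitly. We need the following case.

\begin{theorem}[\cite{Chan04,CHJ}]\label{chan}
Suppose that each subset $Q$ of an $n$-element set $P$ defines a set $H(Q)$ of continuous quasiconvex functions on a compact convex domain of constant dimension, and that:
\begin{enumerate}
\item the maximum of $H(Q)$ can be minimized in constant time when $|Q|=O(1)$,
\item given $x$ and $y$, we can decide in $O(|Q|\log|Q|)$ time whether $f(x)\le y$ for all $f\in H(Q)$,
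\item in the same time, we can find $O(1)$ subsets $Q_i$ of $Q$, each smaller by a constant factor, with $H(Q)=\bigcup_i H(Q_i)$.
\end{enumerate}
Then the maximum of $H(P)$ can be minimized in $O(n\log n)$ expected time.
\end{theorem}

A {\em convex program} asks for the lexicographically smallest point of a compact convex domain in $\mathbb R^k$ that satisfies $N$ closed convex constraints. All our programs are feasible. By Helly's theorem, some set of at most $k$ constraints, called a {\em basis}, has the same optimum as the whole program.

\begin{theorem}[\cite{Clarkson}, see also~\cite{GW}]\label{clarkson}
For constant $k$, a convex program can be solved with an expected number of $O(N\log N)$ tests of a point against a constraint, and $O(\log N)$ solutions of programs with $O(1)$ constraints.
\end{theorem}

The next two results are only used in section~\ref{sec:unbounded}.

\begin{theorem}[\cite{Mat}]\label{partition}
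Given $m$ points in general position in the plane and $1\le r\le m$, we can partition them in $O(m^{1+\delta})$ time into $O(r)$ classes of size $O(m/r)$, and enclose each class in an open triangle, so that every line meets $O(\sqrt r)$ triangles.
\end{theorem}

\begin{theorem}[\cite{AAS}]\label{envelope}
A set of $m$ trivariate semialgebraic functions of constant description complexity can be preprocessed in $O(m^{3+\delta})$ expected time, so that their lower envelope can be evaluated at any point in $O(\log^2 m)$ time.
\end{theorem}

We also use that a Euclidean maximum spanning tree~\cite{MPSY} and a farthest-point Voronoi diagram~\cite{PS} can be computed in $O(n\log n)$ time. The latter has linear size and answers farthest-point queries in $O(\log n)$ time.

\section{Moving walkways of bounded speed}
\label{sec:bounded}

We denote by $D>0$ the Euclidean diameter of $P$ and by $X$ its bounding box. Projecting $a$ and $b$ onto $X$ increases no travel time, so we may look for them in $X$. In particular, an optimal walkway exists.

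We say that a walkway {\em helps from $s$ to $t$} if $g(s,t,a,b)<d(s,t)$, and that it {\em helps the pair} if it helps in one of the two directions.

\begin{lemma}\label{angle}
If the walkway helps from $s$ to $t$, and $\varphi$ is the angle between $t-s$ and $b-a$, then:
\begin{enumerate}
\item[(i)] $d(s,a)<d(s,b)$ and $d(t,b)<d(t,a)$,
\item[(ii)] $\cos\varphi>\lambda$ and $\cos\varphi>d(a,b)/(2d(s,t))$,
\item[(iii)] $g(s,t,a,b)\ge d(s,t)\sin\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d(s,b)\le d(s,a)$, then $g(s,t,a,b)\ge d(s,b)+d(b,t)\ge d(s,t)$, a contradiction. The other half of (i) is symmetric. In particular $a\ne b$.

Let $z=t-s$ and $w=b-a$. Since $z-w=(a-s)+(t-b)$, we have
$$|z|>g(s,t,a,b)\ge|z-w|+\lambda|w|.$$
Projecting on $z$ gives $|z-w|\ge|z|-|w|\cos\varphi$, hence $\cos\varphi>\lambda$. Squaring $|z-w|<|z|$ gives the second inequality of (ii). Finally, $|z-w|$ is at least the distance $|z|\sin\varphi$ from $z$ to the line spanned by $w$.
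\qed\end{proof}

\subsection{Location for a prescribed order}

We first solve a variant in which the walkway is unrestricted, but each pair may ride it in only one direction.

\begin{prob}\label{ordered}
Given $P$, $v$ and a total order $\prec$ on $P$, find a walkway attaining
$$V(\prec)=\min_{a,b\in X}F_\prec(a,b),\qquad\text{where}\quad F_\prec(a,b)=\max_{s\prec t}\min\{d(s,t),g(s,t,a,b)\}.$$
\end{prob}

The travel time diameter of a walkway is at most $F_\prec(a,b)$, so $V(\prec)\ge\OPT$ for every order. The following primitive is implicit in the diameter test of~\cite{CCHLP}. We include a short proof.

\begin{lemma}\label{prefix}
Given a sequence of at most $n$ points, at most $n$ query points each specifying a prefix of the sequence, and a number $y$, we can decide in $O(n\log n)$ time whether some query point is at distance more than $y$ from a point of its prefix.
\end{lemma}
\begin{proof}
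We build a balanced binary tree on the sequence. Each node stores the intersection of the disks of radius $y$ centered at its points. As the disks are congruent, this region is bounded by two $x$-monotone chains with a linear number of arcs. It is obtained from the regions of the two children by a linear scan. We sort the query points by abscissa, and append each of them to the lists of the $O(\log n)$ nodes that make up its prefix. One more scan per node checks that its list lies in its region.
\qed\end{proof}

\begin{lemma}\label{solveordered}
Problem~\ref{ordered} can be solved in $O(n\log n)$ expected time, for any speed.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{chan} on the domain $X^2$, with one function for each pair $s\prec t$ in $Q$. This function is the minimum of a constant and a convex function of $(a,b)$, so it is quasiconvex. For the third requirement, we split $Q$ into three equal parts and take the unions of two parts, as in~\cite{CCHLP}.

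It remains to decide whether $F_\prec(a,b)\le y$ on $Q$. Call $p$ red if $d(p,a)\le d(p,b)$, and blue otherwise. If $s\prec t$ and $d(s,t)>y$, we need $g(s,t,a,b)\le y$, and by Lemma~\ref{angle}(i) this forces $s$ to be red and $t$ to be blue. So $F_\prec(a,b)\le y$ if and only if no pair at distance more than $y$ is of one of the following types:
\begin{enumerate}
\item its two points have the same color,
\item its blue point precedes its red point,
\item the riding time from its red point to its blue point exceeds $y$.
\end{enumerate}
Lemma~\ref{prefix} detects each type. For the first, the prefix is a whole color class. For the second, we sort the blue points by $\prec$ and query with the red ones. For the third, we sort the red points by decreasing distance to $a$ and query with the blue ones. The prefixes are found by binary search.
\qed\end{proof}

\subsection{Minimum travel time diameter location}

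For $0<\eta\le1$, let $U_\eta$ be a set of $O(1/\eta)$ unit vectors such that every nonzero vector makes an angle at most $\eta$ with $u$ or $-u$, for some $u\in U_\eta$. For instance, we can normalize the vectors $(1,i/k)$ and $(i/k,1)$, where $k=\lceil1/\eta\rceil$ and $|i|\le k$. Let $\prec_u$ order the points $p\in P$ by $p\cdot u$, with ties broken arbitrarily, and let
$$V_\eta=\min_{u\in U_\eta}V(\prec_u).$$
By Lemma~\ref{solveordered}, we can compute $V_\eta$, and a walkway whose travel time diameter is at most $V_\eta$, in $O(\eta^{-1}n\log n)$ expected time.

\begin{lemma}\label{sweep}
We have $\OPT\le V_\eta\le\OPT/\cos\eta$. Moreover, $V_\eta=\OPT$ if $\sin\eta\le\lambda$, or if some optimal walkway has length at least $2D\sin\eta$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be any optimal walkway. If $a=b$, no pair is helped and $F_\prec(a,b)=\OPT$ for every order. Otherwise, after possibly exchanging $a$ and $b$, the vector $b-a$ makes an angle at most $\eta$ with some $u\in U_\eta$.

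Consider a pair $s\prec_u t$. Its term in $F_{\prec_u}(a,b)$ equals its travel time, unless that travel time is $g(t,s,a,b)<d(s,t)$. In this case the walkway helps from $t$ to $s$, although $(s-t)\cdot u\le0$. So the angle $\varphi$ between $s-t$ and $b-a$ satisfies $\pi/2-\eta\le\varphi<\pi/2$, and $\cos\varphi\le\sin\eta$. By Lemma~\ref{angle}(ii), this cannot happen if $\sin\eta\le\lambda$ or $d(a,b)\ge2D\sin\eta$. When it does happen, Lemma~\ref{angle}(iii) gives $d(s,t)\le g(t,s,a,b)/\sin\varphi\le\OPT/\cos\eta$.
\qed\end{proof}

\begin{theorem}\label{exact}
Problem~\ref{main} can be solved exactly in $O(vn\log n)$ expected time.
\end{theorem}
\begin{proof}
Take $\eta=1/v$ in Lemma~\ref{sweep}.
\qed\end{proof}

The other two conclusions of the lemma do not involve the speed.

\begin{theorem}\label{approx}
For every $v\in(1,+\infty]$ and $0<\epsilon\le1$, a $(1+\epsilon)$-approximate solution of Problem~\ref{main} can be found in $O(\epsilon^{-1/2}n\log n)$ expected time. If $\OPT<D$, an exact solution can be found in $O(\frac{D}{D-\OPT}\,n\log n)$ expected time.
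\end{theorem}
\begin{proof}
For the first claim, take $\eta=\sqrt\epsilon$, so that $1/\cos\eta\le1/(1-\epsilon/2)\le1+\epsilon$.

For the second, note that $d(s,t)\le\dtime(s,t,a,b)+d(a,b)$. So every optimal walkway has length at least $D-\OPT$. We try $\eta=1,\frac12,\frac14,\ldots$ and stop when $2D\eta\le D-V_\eta$. At that point $2D\sin\eta\le D-\OPT$, hence $V_\eta=\OPT$. For the same reason, we stop as soon as $2D\eta\le D-\OPT$. The running times form a geometric series.
\qed\end{proof}

\begin{remark}
The grid technique suggested in~\cite{CCHLP} can also be made independent of the speed. Following Gonzalez~\cite{Gon}, take any $p\in P$, a point $p'$ farthest from $p$, and a point $p''$ maximizing the distance $\rho$ to $\{p,p'\}$. If $\rho=0$, there are only two points. Otherwise the three points are at mutual distance at least $\rho$, and two of them lie on the same side of the bisector of an optimal walkway, so $\OPT\ge\rho$. Since two disks of radius $\rho$ cover $P$, only $O(\epsilon^{-2})$ cells of a grid of side $\epsilon\rho$ are occupied. Keeping one point per cell changes the travel time diameter of any walkway by $O(\epsilon\rho)$. With the floor function, this gives a $(1+\epsilon)$-approximation in $O(n+\epsilon^{-5/2}\log\frac2\epsilon)$ expected time.
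\end{remark}

\subsection{A lower bound}

The $\Omega(n\log n)$ bound of~\cite{CCHLP} applies to the evaluation of a given walkway. It says nothing about location, and on a line they do find an optimal walkway in linear time. We show that this is impossible in the plane. We adapt the classical lower bound for the diameter~\cite{PS}, so that the orientation of the walkway reveals the answer. Input points are allowed to coincide.

\begin{theorem}\label{lower}
For every fixed finite $v>1$, finding the endpoints of an optimal walkway requires $\Omega(n\log n)$ time in the algebraic computation tree model. This also holds for the expected time of Las Vegas algorithms, and if algebraic problems of constant size can be solved in one step.
\end{theorem}
\begin{proof}
Let $\alpha=\arcsin\lambda$. Since $\pi/(2\alpha)>1$, there is an integer $k\ge2$ with $\pi/(2\alpha)<k<\pi/\alpha$. Let $\beta=\pi/k-\alpha$, so that $0<\beta<\alpha$. We measure directions of lines modulo $\pi$, and denote by $\psi\in[-\pi/2,\pi/2]$ the direction of the bisector of a walkway. By Lemma~\ref{angle}(ii), the direction of a helped pair differs from $\psi$ by more than $\alpha$.

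Fix a small constant $0<\gamma<\min\{\alpha-\beta,1-\lambda\}$. Let $\sigma=\gamma/(2n)$, $H=\cos(\sigma/4)$ and $e(\theta)=(\cos\theta,\sin\theta)$. Given $\theta_1,\ldots,\theta_n\in[0,\gamma]$, we form the set
$$P=\{e(2i\sigma):0\le i\le n\}\cup\{-e(\theta_i):1\le i\le n\}\cup\{\pm He(j\pi/k):1\le j<k\}.$$
The input is encoded by the numbers $\tan(\theta_i/2)$, so $P$ is computed in $O(n)$ steps. Its points lie close to the vertices of a regular $2k$-gon. If $\gamma$ is small enough in terms of $k$, two points that are not close to opposite vertices are at distance less than $2H$. We distinguish two kinds of inputs.

{\em Every $\theta_i$ is an odd multiple of $\sigma$.} Points of the first two subsets are then at distance at most $2\cos(\sigma/2)<2H$. So the only pairs at distance at least $2H$ are the $k-1$ pairs $\pm He(j\pi/k)$. With the walkway from $(0,-\xi)$ to $(0,\xi)$, such a pair has riding time
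$$2H-2\xi\,(\sin(j\pi/k)-\lambda)+O(\xi^2).$$
This is less than $2H$ for small $\xi>0$, because $\sin(j\pi/k)\ge\sin(\pi/k)>\lambda$. Hence $\OPT<2H$, and an optimal walkway helps all $k-1$ pairs. Its direction $\psi$ thus differs by more than $\alpha$ from each of $\pi/k,\ldots,(k-1)\pi/k$. As consecutive ones are less than $2\alpha$ apart, we get $|\psi|<\pi/k-\alpha=\beta$.

{\em Some $\theta_i$ is an even multiple of $\sigma$.} Then $D=2$, and all pairs at distance $2$ have their direction in $[0,\gamma]$. With the walkway from $-e(0)$ to $e(0)$, they have riding time at most $2\gamma+2\lambda<2$. Hence $\OPT<2$, and an optimal walkway helps these pairs. This gives $|\psi|>\alpha-\gamma>\beta$.

We add to the location algorithm a test that the input lies in $[0,\gamma]^n$, and a constant-time test that $a\ne b$ and $|\psi|<\beta$. The resulting tree accepts the $n!$ permutations of $(\sigma,3\sigma,\ldots,(2n-1)\sigma)$, and rejects all inputs of the second kind. Every path between two permutations contains an input of the second kind, so the permutations lie in distinct connected components of the accepted set.

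Each step of the tree adds $O(1)$ variables and $O(1)$ polynomial conditions of bounded degree. By Ben-Or's bound~\cite{BenOr}, the inputs accepted within $h$ steps therefore form $2^{O(n+h)}$ components. So for some constant $c>0$ and large $n$, at least half of the permutations need more than $cn\log n$ steps. This holds for every choice of the random bits, which proves the bound on the expected time as well.
\qed\end{proof}

\section{Moving walkways of unbounded speed}
\label{sec:unbounded}

When the walkway is both very fast and very short, Lemma~\ref{sweep} gives no useful bound on the number of orders to try. We will see that $O(\min\{v,n\})$ orders suffice for a given threshold, and that they can be tested together much faster than one at a time. Throughout this section we scale $P$ so that $D=1$.

\subsection{Simultaneous location for blocks of pairs}

A {\em block} consists of two nonempty subsets $S$ and $T$ of $P$, called its sides, and an interval $J$ of $\{1,\ldots,m\}$. It is {\em active} for the indices $j\in J$. Its size is $|S|+|T|$, and its cost is the convex function
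$$\Phi(a,b)=\max_{s\in S,\,t\in T}g(s,t,a,b)=\max_{s\in S}d(s,a)+\lambda\,d(a,b)+\max_{t\in T}d(b,t).$$
With the farthest-point Voronoi diagrams of the two sides, the cost can be evaluated in $O(\log n)$ time.

\begin{prob}\label{batch}
Given $m\le n$ and a family of blocks of total size $O(n\log n)$, find for every $j\in\{1,\ldots,m\}$ the minimum $W_j$, over $a,b\in X$, of the largest cost of a block active for $j$.
\end{prob}

Let $q=\lceil m^{1/3}\rceil$, and note that $q^3=O(n)$. A block is {\em small} if both its sides have at most $q$ points, and {\em large} otherwise. We say that a triple $(z,a,b)$ {\em violates} a block if $\Phi(a,b)>z$.

\begin{lemma}\label{report}
Given triples $(z_j,a_j,b_j)$ for $j=1,\ldots,m$, we can list, for every $j$, the small blocks active for $j$ that the $j$-th triple violates, in $O^*(nq^2+qK)$ expected time. Here $K$ is the total length of the lists.
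\end{lemma}
\begin{proof}
The lists do not change if we increase each $z_j$ by an infinitesimal amount, and then perturb the points and functions below by much smaller amounts. So we may assume general position.

{\em Grouping the triples.} We apply Theorem~\ref{partition} with $r=q$ to the points $a_j$. Within each class, we apply it again to the points $b_j$, with $r=q$ or the size of the class if that is smaller. This gives $O(q^2)$ groups of $O(q)$ indices. Each group has a triangle $\Delta$ containing its points $a_j$, and a triangle $\Delta'$ containing its points $b_j$.

{\em A structure for each group.} A pair $(s,t)$ satisfies $g(s,t,a_j,b_j)\le z_j$ if and only if
$$\nu\cdot(s-a_j,\,t-b_j)\le z_j-\lambda\,d(a_j,b_j)$$
for every $\nu\in\mathbb R^4$ that is a pair of planar unit vectors. Each such $\nu$ has $\nu\cdot e\ge1/2$ for one of the eight signed coordinate vectors $e$. Fix $e$, and keep only the vectors $\nu$ with this property. The condition then says that the $e$-coordinate of $(s,t)$ is at most a continuous semialgebraic function of the other three coordinates, of constant description complexity. So eight lower envelopes decide whether a pair satisfies all triples of a set.

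We store these envelopes, using Theorem~\ref{envelope}, at each node of a balanced tree on the sorted indices of the group. Given $(s,t)$ and an interval $J$, we can then list the indices $j\in J$ of the group with $g(s,t,a_j,b_j)>z_j$, in polylogarithmic time per query and per listed index. The preprocessing takes $O^*(q^3)$ time per group, hence $O^*(q^5)=O^*(nq^2)$ in total.

{\em Candidate pairs.} For a small block and a group, let $S(\Delta)$ be the set of points of $S$ whose farthest-point Voronoi cell meets $\Delta$, and define $T(\Delta')$ likewise. For each index $j$ of the group, the cost $\Phi(a_j,b_j)$ is attained by a pair in $S(\Delta)\times T(\Delta')$. Scanning the Voronoi edges yields these sets in time linear in the size of the block, hence in $O^*(nq^2)$ time for all blocks and groups.

Since $\Delta$ is connected, $|S(\Delta)|$ is at most one more than the number of Voronoi edges meeting $\Delta$. Each edge meets $O(\sqrt q)$ triangles of a partition. So, for one block, the sum of $|S(\Delta)|\,|T(\Delta')|$ over all groups is
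$$O\big((q+|S|\sqrt q)(q+|T|\sqrt q)\big)=O\big(q^2(|S|+|T|)\big),$$
where we used $|T|\le q$. There are thus $O^*(nq^2)$ candidate pairs in total.

{\em Reporting.} If a block has at least $q$ candidate pairs for a group, we evaluate its cost directly for the $O(q)$ indices of the group, and charge the work to these pairs. Otherwise we query the structure of the group with each candidate pair and the interval of the block. Every violation is then found at least once and at most $q$ times.
\qed\end{proof}

\begin{lemma}\label{solvebatch}
Problem~\ref{batch} can be solved in $O^*(nm^{2/3})$ expected time.
\end{lemma}
\begin{proof}
There are $O^*(n/q)$ large blocks. We cut their sides into parts of at most $h=\lceil n/q\rceil$ points, and replace each of them by all combinations of two parts. We still call the new blocks large. Their number is at most the sum of $(|S|/h+1)(|T|/h+1)$ over the original large blocks, which is
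$$O^*(n^2/h^2+n/h+n/q)=O^*(n/q).$$
All sides now have $O(h)$ points, and their Voronoi diagrams are built in $O^*(n)$ time.

A set of blocks defines a convex program in the five variables $(z,a,b)\in[0,5]\times X^2$, with constraints $\Phi(a,b)\le z$. A program with $O(1)$ blocks can be solved in $O^*(h)$ expected time. To see this, give each block two more variables $\rho,\rho'\in[0,2]$ and the constraints
$$d(s,a)\le\rho\ \ (s\in S),\qquad d(b,t)\le\rho'\ \ (t\in T),\qquad \rho+\lambda\,d(a,b)+\rho'\le z,$$
and apply Theorem~\ref{clarkson}. By the same theorem, a program with $N$ blocks can then be solved in $O^*(N+h)$ expected time.

We now run Clarkson's sampling algorithm~\cite{Clarkson} for all indices in parallel. Initially, $G_j$ is the set of large blocks active for $j$. In each round, we draw a new sample $R$ containing each small block independently with probability $p=1/q$. For each $j$, we compute the optimum $x_j$ of the program formed by $G_j$ and the blocks of $R$ active for $j$. Using Lemma~\ref{report}, we find the set $L_j$ of active blocks violated by $x_j$, and add it to $G_j$.

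If $L_j$ is empty, then $x_j$ is optimal for all blocks active for $j$, and we record $W_j$. Otherwise $x_j$ violates some member of a fixed basis of those blocks, and this member was not yet in $G_j$. As a basis has at most five members, six rounds suffice.

The size of $L_j$ is bounded by the usual sampling argument~\cite{GW}. Condition on $G_j$, and take an active block outside $G_j$. The probability that it is violated is $(1-p)/p$ times the probability that it lies in $R$ and that its removal changes $x_j$. At most five blocks have the latter property, since they belong to every basis. Hence $L_j$ has expected size at most $5q$.

So each of the $m$ programs of a round has expected size $O^*(n/q)$, and the lists have expected total length $O(mq)$. A round takes $O^*(mn/q+nq^2+mq^2)=O^*(nq^2)$ expected time.
\qed\end{proof}

\subsection{Testing a travel time diameter}

Lemma~\ref{sweep} with $\eta=1/20$ solves Problem~\ref{main} in $O(n\log n)$ expected time if some optimal walkway has length at least $1/10$. We run that algorithm as well as the one below, and keep the walkway with the smaller value. So in the correctness proofs we may fix an optimal walkway $a^*,b^*\in X$ with $d(a^*,b^*)<1/10$. This implies $\OPT>9/10$. The bounds on the running time do not use this assumption.

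Let $y\in(9/10,1]$ be a threshold, and call a pair {\em far} if its distance is at least $y$. Fix a maximum spanning tree of $P$. Its far edges form a forest, whose trees span the connected components of the graph of far pairs. In each tree having an edge, we choose a representative edge $(p,p')$.

The normals to the representative edges cut the set of directions modulo $\pi$ into at most $n/2$ open arcs. We take either one direction in each arc or, if $v$ is finite and this gives fewer directions, the set $U_{1/v}$. We write these directions as unit vectors $u_1,\ldots,u_m$, sorted by their angle in $[0,\pi)$. We have $m\le n$ and $m=O(v)$.

For each $j$, we define a red-blue coloring $\chi_j$ of $P$ that is proper on the forest. In each tree, the point $p$ is red if $(p'-p)\cdot u_j>0$, and blue otherwise. Isolated points are red. As $j$ increases, each tree switches its colors at most once. Let $\prec_j$ be an order in which the red points of $\chi_j$ precede the blue ones, and let $V_j=V(\prec_j)$. All these choices are made so as to depend only on the forest.

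\begin{lemma}\label{goodindex}
If $\OPT<y$, there is an index $j^*$, depending only on the forest, with the following property. After possibly exchanging $a^*$ and $b^*$, every far pair consists of a point $s$ that is red and a point $t$ that is blue in $\chi_{j^*}$, with $g(s,t,a^*,b^*)\le\OPT$.
\end{lemma}
\begin{proof}
The optimal walkway helps every far pair. By Lemma~\ref{angle}(i), the pair is separated by the bisector and rides from the side of $a^*$ to the side of $b^*$. So the two sides properly color each tree. By Lemma~\ref{angle}(ii), the endpoint $p$ of a representative edge is on the side of $a^*$ exactly when $(p'-p)\cdot(b^*-a^*)>0$.

It therefore suffices to find $u_j$ such that, up to exchanging $a^*$ and $b^*$, the products $(p'-p)\cdot u_j$ and $(p'-p)\cdot(b^*-a^*)$ have the same sign for all representatives. If we took one direction per arc, we use the arc containing $b^*-a^*$. If we took $U_{1/v}$, we use a direction within angle $1/v$ of $b^*-a^*$. It gives the right signs because helped pairs have $\cos\varphi>\lambda\ge\sin(1/v)$.
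\qed\end{proof}

There can be $\Theta(n^2)$ far pairs, and we have to cover them by blocks of small total size. For this we add pairs that are not far, but whose constraints are satisfied by the optimal walkway anyway. The next lemma provides such pairs.

\begin{lemma}\label{between}
Let $B$ be a disk with center $c$ and radius $\rho\le r$, and let $t$ be a point. Let $s_1$, $s$ and $s_2$ be points higher than both $c$ and $t$, whose abscissas are in nondecreasing order and within $r$ of the abscissa of $t$. If $s_1$ and $s_2$ lie in $B$ and are at distance more than $r$ from $t$, and if $d(s,t)\le r$, then $s\in B$.
\end{lemma}
\begin{proof}
Let $f$ and $f_t$ be the functions whose graphs are the upper semicircle of $B$ and the upper semicircle of radius $r$ around $t$. Both are defined between the abscissas of $s_1$ and $s_2$, and $f>f_t$ at these two abscissas.

Suppose that $f-f_t$ is negative somewhere in between. At an interior minimum, we have $f'=f_t'$ and $f''\ge f_t''$. Since $f''=-(1+f'^2)^{3/2}/\rho$ and $f_t''=-(1+f_t'^2)^{3/2}/r$, this forces $\rho=r$. But two upper semicircles with equal radii and the same slope at some abscissa are vertical translates. So $f-f_t$ is constant, a contradiction.

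Hence $s$, which is on or below the graph of $f_t$, is on or below the graph of $f$. As it is higher than $c$, it lies in $B$.
\qed\end{proof}

\begin{lemma}\label{test}
Given $y\in(9/10,1]$, we can compute in $O^*(nm^{2/3})$ expected time a set $J(y)\subseteq\{1,\ldots,m\}$ such that:
\begin{enumerate}
\item[(i)] $V_j<y$ for all $j\in J(y)$,
\item[(ii)] if $\OPT<y$, then $j^*\in J(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We cover $X$ by $O(1)$ disjoint square cells of side $1/100$. For each cell center $o$, which serves as a guess for the position of the walkway, we build an instance of Problem~\ref{batch} as follows.

Consider each unordered pair of cells whose centers are at distance at least $0.88$. Every far pair lies in such a pair of cells. Name the cells $A$ and $A'$ so that the center of $A$ is at least as far from $o$ as that of $A'$. Choose coordinates in which the origin is the midpoint of the two centers, and the center of $A$ is vertically above it.

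For each tree $C$ of the forest, sort the points of $C\cap A$ by abscissa and build a balanced binary tree on them. For each $t\in C\cap A'$ that has a far partner in $A$, let $I(t)$ be the range from its first to its last far partner in this order. With a farthest-point Voronoi diagram at each node, we find $I(t)$ in $O(\log^2n)$ time. We decompose it into the point sets of $O(\log n)$ nodes.

For each node, with point set $S$, and each of the two color classes of $C$, let $T$ be the set of points $t$ of that class whose decomposition uses the node. If $T$ is nonempty, we create two blocks. The block with sides $(S,T)$ is active when $T$ is blue in $\chi_j$, and the block with sides $(T,S)$ is active when $T$ is red. These conditions define intervals of indices, and the total size of the blocks is $O(n\log n)$.

We solve the $O(1)$ instances by Lemma~\ref{solvebatch}, and put $j$ in $J(y)$ if $W_j<y$ in at least one of them.

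To prove (i), let $(a,b)$ attain $W_j<y$. Every far pair, with $s\in A$ and $t\in A'$, belongs to a block active for $j$. So its riding time is less than $y$, from $s$ to $t$ if $t$ is blue, and from $t$ to $s$ if $t$ is red. In particular the walkway helps all far pairs, and their graph is bipartite by Lemma~\ref{angle}(i). Since $\chi_j$ is proper on a spanning tree of each component, it is proper on the whole graph. Hence each of these rides goes from a red point to a blue one, and $F_{\prec_j}(a,b)<y$.

To prove (ii), let $o$ be the center of the cell containing $a^*$. Choose $r$ with $\OPT\le r<y$ such that all pairs that are not far have distance at most $r$. Take a point $t\in A'$ for which $I(t)$ is defined. Let $(c,c')=(a^*,b^*)$ if $t$ is blue in $\chi_{j^*}$, and $(c,c')=(b^*,a^*)$ otherwise. Let $B$ be the disk with center $c$ and radius
$$r-\lambda\,d(a^*,b^*)-d(t,c').$$
By Lemma~\ref{goodindex}, it contains all far partners of $t$, including the two ends $s_1,s_2$ of $I(t)$.

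The points of $A$ have ordinate more than $0.4$, and $t$ has negative ordinate. The point $o$ has ordinate at most $0$, and $d(c,o)<0.11$. All abscissas in $A\cup A'$ are within $0.01$ of zero, and $r>0.9$. So Lemma~\ref{between} shows that $B$ also contains the points of $I(t)$ that are not far from $t$. This holds for every $t$, so every block active for $j^*$ has cost at most $r$ at $(a^*,b^*)$. Hence $W_{j^*}\le r<y$.
\qed\end{proof}

\subsection{An algorithm for all speeds}

It remains to search for the optimal threshold. We first fix the forest, and then discard indices by random sampling, in the manner of Chan~\cite{Chan99}.

\begin{theorem}\label{allspeeds}
For every fixed $\delta>0$ and every $v\in(1,+\infty]$, Problem~\ref{main} can be solved exactly in $O(n^{1+\delta}\min\{v,n\}^{2/3})$ expected time. The hidden constant does not depend on $v$.
\end{theorem}
\begin{proof}
Since $V_j\ge\OPT$, Lemma~\ref{test} shows that $J(y)$ is nonempty if and only if $\OPT<y$. If $J(1)$ is empty, no walkway reduces the diameter, and we return any of them.

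Otherwise, let $y_0=9/10$, and let $y_1<\cdots<y_\ell=1$ be the edge lengths of the maximum spanning tree that exceed $9/10$. A binary search with $O(\log n)$ tests finds $i$ such that $y_{i-1}\le\OPT<y_i$. All thresholds in $(y_{i-1},y_i]$ define the same forest, hence the same orders $\prec_j$ and the same index $j^*$.

We start with $y=y_i$ and $Z=J(y_i)$, and repeat the following while $Z$ is nonempty:
\begin{enumerate}
\item choose $j\in Z$ uniformly at random,
\item compute $V_j$ and a walkway attaining it by Lemma~\ref{solveordered}, and set $y=V_j$,
\item stop if $y\le y_{i-1}$, and otherwise replace $Z$ by $Z\cap J(y)$.
\end{enumerate}

By Lemma~\ref{test}(i), the threshold decreases at each iteration, and only indices whose value is smaller than the chosen $V_j$ remain in $Z$. So the expected size of $Z$ is at least halved, and the expected number of iterations is $O(\log n)$. By Lemma~\ref{test}(ii), the index $j^*$ stays in $Z$ as long as $y>\OPT$. So in both ways of stopping we have $y\le\OPT$, and the last walkway computed is optimal.

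The running time is dominated by an expected number of $O(\log n)$ tests, each with $m=O(\min\{v,n\})$.
\qed\end{proof}

\begin{remark}
Theorems~\ref{exact} and~\ref{lower} are tight for every fixed finite speed, but we have no matching bounds when $v$ grows with $n$ or is infinite. By Theorem~\ref{approx}, the only instances for which we lack an $O(n\log n)$ algorithm are those where $v$ is unbounded and the best walkway saves a vanishing fraction of the diameter. Whether these can be solved exactly in near-linear time remains open.
\end{remark}

\end{document}
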